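\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Cas}{\mathrm{Cas}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\PPP}{\mathcal{P}}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\curl}{curl}
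\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{Nearly K\"ahler instantons and the curl operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Charbonneau and Harland that determines the infinitesimal deformations of the canonical instanton on each homogeneous nearly K\"ahler six-manifold $G/H$, with structure group $H$ or $\SU(3)$. In a complex frame the deformation equations read $\curl u=u$ and $\dv u=0$, and the formula for $\curl\curl$ turns them into an eigenvalue equation for a Casimir operator. The proof uses neither spinors nor curvature formulae. The deformations gained by enlarging $H$ to $\SU(3)$ are found on all four spaces at once: they form the representation $\g\otimes\End_H(\su(3)/\hh)$.
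\end{abstract}

\section{Introduction}

A connection over a nearly K\"ahler six-manifold is an instanton when its curvature is a primitive form of type $(1,1)$. Such connections satisfy the Yang--Mills equation \cite{Xu09}, and they occur as limits at infinity of $G_2$-instantons on asymptotically conical manifolds \cite{Dri}. The basic examples are the canonical connections of the four nearly K\"ahler coset spaces $G/H$ \cite{HILP10}.

Charbonneau and Harland \cite[Thm~3]{CH16} determined all infinitesimal deformations of these examples, both for structure group $H$ and for structure group $\SU(3)$. They identify deformations with eigenspinors of a Dirac operator with torsion, and square that operator by a Schr\"odinger--Lichnerowicz formula. After computing the Ricci tensor of the canonical connection, they express the square through Casimir operators. They then decompose tensor products and apply branching rules, separately for each space and each structure group. Driscoll \cite{Dri} and Singhal \cite{Sin} have adapted this method to $G_2$-instantons. We know of no other proof of the theorem.

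The proof below is simpler in two respects. First, the spinorial part is replaced by three-dimensional vector calculus. A deformation is a triple of functions on $G$ with $\curl u=u$ and $\dv u=0$, and the expansion of $\curl\curl$ produces the Casimir operator directly. Second, the structure group $\SU(3)$ is treated uniformly. The Jacobi identity shows that the Casimir of $\hh$ acts on $\su(3)/\hh$ by the same scalar as the Casimir of $\g$ acts on $\g$, and Schur's lemma then gives the multiplicities. Apart from the definition of the four spaces, we quote only the Peter--Weyl theorem with Frobenius reciprocity and the formula for Casimir eigenvalues.

Several ideas come from earlier work. The plan of reaching an equality of Casimir eigenvalues and then applying Frobenius reciprocity is that of \cite{CH16}, which builds on Moroianu and Semmelmann \cite{MS10}. Writing a cross term as a difference of Casimirs, as in Lemma~\ref{lem:curl}, is the device of \cite[Lemma~4]{CH16}. The numbers in Lemma~\ref{lem:casimir} are known: the eigenvalue on the tangent space is in \cite{HILP10,MS10}, and the other eigenvalues of the Casimir of $\hh$ are found case by case in \cite{CH16}. Our frame is dual to the one in the structure equations of Bryant \cite{Bry06}, and the formula for $\curl\curl$ is a relative of Verbitsky's identities between Dolbeault Laplacians \cite{Ver11}.

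Section~\ref{sec:geometry} sets up the frame and computes the Casimir of $\hh$. Section~\ref{sec:curl} solves the deformation equations on any homogeneous bundle, and Section~\ref{sec:spaces} deduces the theorem. The paper \cite{CH16} also contains two theorems on arbitrary nearly K\"ahler six-manifolds. They are not needed here, but we give short proofs of both in an appendix.

\section{Geometry of the nearly K\"ahler coset spaces}
\label{sec:geometry}

Throughout, $G/H$ is one of the four homogeneous nearly K\"ahler six-manifolds
\[
G_2/\SU(3),\qquad \SU(2)^3/\SU(2),\qquad \Sp(2)/\Sp(1)\times\U(1),\qquad \SU(3)/\U(1)^2 .
\]
Their structure is defined as follows \cite{WG68,But10}. Put $\zeta=e^{2\pi\ii/3}$. The subalgebra $\hh$ is the fixed set of an automorphism of $\g$ of order three. For $\SU(2)^3$ this automorphism permutes the factors cyclically. For the three simple groups it is $\Ad(s)$ with $s\in H$; here $s$ is, respectively, a generator of the centre of $\SU(3)$, the matrix $\diag(1,\zeta)$, and the matrix $\diag(1,\zeta,\zeta^2)$. The eigenspaces for $1,\zeta,\zeta^2$ give a decomposition
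\[
\g_\CC=\hh_\CC\oplus\mm^+\oplus\mm^-,\qquad
[\mm^\pm,\mm^\pm]\subset\mm^\mp,\qquad [\mm^+,\mm^-]\subset\hh_\CC .
\]
The tangent space is $\mm=\g\cap(\mm^+\oplus\mm^-)$, and $\mm^+$ is the space of $(1,0)$-vectors. The metric comes from a negative multiple $B$ of the Killing form. The \emph{canonical connection} $A$ on $G\to G/H$ is the one for which the left-invariant vector fields in $\mm$ are horizontal.

Choose an orthonormal basis $I_a$ of $\hh$, and a basis $Z_1,Z_2,Z_3$ of $\mm^+$ with $B(Z_i,\bar Z_j)=\frac12\delta_{ij}$. Write $T_a=\ad(I_a)|_{\mm^+}$. Repeated indices are always summed.

The three-form $B([X,Y],X')$ on $\mm^+$ is $H$-invariant, and it is non-zero because $G/H$ is not K\"ahler. Hence $H$ acts on $\mm^+$ through $\SU(3)$, and $\Tr T_a=0$. We multiply the $Z_i$ by a common phase and rescale $B$, which does not affect the deformation problem, so that
\begin{equation}\label{eq:bracket}
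[Z_i,Z_j]=\varepsilon_{ijk}\bar Z_k,\qquad [\bar Z_i,\bar Z_j]=\varepsilon_{ijk}Z_k .
\end{equation}
For $X\in\mm^+$, invariance of $B$ gives $B(I_a,[X,\bar Z_j])=B(T_aX,\bar Z_j)$. Expanding in the bases $I_a$ and $Z_j$, we obtain
\begin{align}
2[X,\bar Z_j]\otimes Z_j&=I_a\otimes T_aX &&\text{for }X\in\mm^+,\label{eq:tensor}\\
2[NZ_j,\bar Z_j]&=\Tr(T_aN)\,I_a &&\text{for }N\in\End(\mm^+).\label{eq:trace}
\end{align}
The case $N=1$ says that $\sum_j[Z_j,\bar Z_j]=0$. The Casimir elements, with the sign that makes them non-negative, are therefore
\begin{equation}\label{eq:cas}
\Cas_\hh=-I_aI_a,\qquad
\Cas_\g=\Cas_\hh-2(Z_j\bar Z_j+\bar Z_jZ_j)=\Cas_\hh-4\bar Z_jZ_j .
\end{equation}

Write $\hh=\zz\oplus\hh'$, where $\zz$ is the centre. The ideal $\hh'$ is simple for the first three spaces and zero for the fourth. The isotropy representation embeds $\hh$ in $\su(3)$, and we let $\nn$ be its orthogonal complement for the trace form. As representations of $H$,
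\begin{equation}\label{eq:end}
\su(3)=\zz\oplus\hh'\oplus\nn,\qquad
\mm^-\otimes\mm^+\cong\End(\mm^+)=\CC\oplus\hh_\CC\oplus\nn_\CC .
\end{equation}

\begin{lemma}\label{lem:casimir}
The element $\Cas_\g$ acts on $\g$ as $12$. The element $\Cas_\hh$ acts as $4$ on $\mm$, as $12$ on $\nn$, and as $0$ on $\zz$. On $\hh'$ it acts as $9$, $4$ and $8$ for the first three spaces respectively.
\end{lemma}

\begin{proof}
By \eqref{eq:bracket} we have $[[Z_i,Z_k],\bar Z_j]=\delta_{ij}Z_k-\delta_{kj}Z_i$. Thus for $X\in\mm^+$ and $N\in\End(\mm^+)$,
\begin{equation}\label{eq:triple}
[[X,NZ_j],\bar Z_j]=(N-\Tr N)X .
\end{equation}
Suppose that $N\in\CC\oplus\nn_\CC$, so that the sum \eqref{eq:trace} vanishes. Using \eqref{eq:tensor} and then the Jacobi identity,
\begin{equation}\label{eq:TNT}
T_aNT_aX=2[[X,\bar Z_j],NZ_j]=2[[X,NZ_j],\bar Z_j]=2(N-\Tr N)X .
\end{equation}
Taking $N=1$ gives $T_aT_a=-4$, which is the claim for $\mm$. Taking $N\in\nn_\CC$ gives
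\[
\Cas_\hh N=-[T_a,[T_a,N]]=8N+2T_aNT_a=12N .
\]
Equations \eqref{eq:cas} and \eqref{eq:triple} show that $\Cas_\g X=4X+8X$ for $X\in\mm^+$. Since $B$ is a multiple of the Killing form, it follows that $\Cas_\g=12$ on all of $\g$ and that the multiple is $-\frac1{12}$.

Consequently the trace of $\Cas_\hh$ on $\g$ is $12\dim\hh$. To this trace $\mm$ contributes $24$ and $\zz$ contributes nothing. So $\Cas_\hh$ acts on $\hh'$ as $(12\dim\hh-24)/\dim\hh'$, which equals $9$, $4$ and $8$ in the three cases.
\end{proof}

\section{Deformations and the curl operator}
\label{sec:curl}

Let $(E,\rho)$ be a real orthogonal representation of $H$. Denote by $\Def(E)$ the space of one-forms $\alpha$ with values in $G\times_HE$ such that
\begin{equation}\label{eq:def}
\dd^A\alpha\ \text{ is primitive of type }(1,1),\qquad (\dd^A)^*\alpha=0 .
\end{equation}
These are the linearised instanton equation and the gauge-fixing condition. In \cite{CH16} the first is written $\dd^A\alpha\cdot\psi=0$; this is the same condition, because the Killing spinor $\psi$ has stabiliser $\SU(3)$. The deformation spaces of $A$ with structure groups $H$ and $\SU(3)$ are by definition $\Def(\hh)$ and $\Def(\su(3))$. Each $\Def(E)$ is a real representation of $G$, and it is additive in $E$.

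We pull $\alpha$ back to $G$, and let elements of $\g_\CC$ act on functions as left-invariant vector fields. The form $\alpha$ is real, so it is determined by its restriction $u$ to $\mm^+$. This identifies one-forms with the complex vector space
\[
\UU=\bigl\{u\colon G\to\Hom(\mm^+,E_\CC)\text{ smooth}\ \bigm|\ u(gh)=\rho(h)^{-1}\circ u(g)\circ\Ad(h)\ \text{ for }h\in H\bigr\}.
\]
Write $u_j=u(Z_j)=\alpha(Z_j)$, so that $\bar u_j=\alpha(\bar Z_j)$. For $u\in\UU$ and $f\colon G\to E_\CC$, define
\[
(\grad f)_i=Z_if,\qquad \dv u=\bar Z_ju_j,\qquad (\curl u)_i=\varepsilon_{ijk}\bar Z_j\bar u_k .
\]
Note that $\curl$ is \emph{antilinear}. By invariance of Haar measure, $-\dv$ is the $L^2$-adjoint of $\grad$.

For $X,Y\in\mm_\CC$ we have $\dd^A\alpha(X,Y)=X\alpha(Y)-Y\alpha(X)-\alpha([X,Y]_\mm)$. The codifferential is $-e_b\,\alpha(e_b)$, where $e_b$ is an orthonormal basis of $\mm$. Hence
\[
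\dd^A\alpha(\bar Z_i,\bar Z_j)=\varepsilon_{ijk}(\curl u-u)_k,\qquad
\dd^A\alpha(\bar Z_j,Z_j)=2\ii\operatorname{Im}\dv u,\qquad
(\dd^A)^*\alpha=-4\operatorname{Re}\dv u .
\]
The first formula says that $\curl u-u$ is the $(0,2)$-part of $\dd^A\alpha$, read through the $H$-isomorphism $\Lambda^2\mm^-\to\mm^+$ given by the bracket. In particular $\curl$ maps $\UU$ to itself. The three formulae together show that
\begin{equation}\label{eq:beltrami}
\Def(E)=\{u\in\UU\mid \curl u=u,\ \dv u=0\}.
\end{equation}

\begin{lemma}\label{lem:curl}
Suppose that $\rho(\Cas_\hh)$ is a scalar $c$. Then every $u\in\UU$ satisfies
\begin{align}
\dv\curl u&=\overline{\dv u},\label{eq:divcurl}\\
\curl\curl u&=u+\grad\dv u+\tfrac14(\Cas_\g-c)u,\label{eq:curlcurl}
\end{align}
where $\Cas_\g$ acts as a differential operator on $G$.
\end{lemma}

\begin{proof}
By \eqref{eq:bracket} we have $\varepsilon_{ijk}\bar Z_i\bar Z_j=Z_k$, which gives \eqref{eq:divcurl}. The usual expansion of a double cross product gives
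\[
(\curl\curl u)_i=\bar Z_jZ_iu_j-\bar Z_jZ_ju_i=Z_i\dv u-[Z_i,\bar Z_j]u_j-\bar Z_jZ_ju_i .
\]
By \eqref{eq:tensor} and \eqref{eq:cas}, this says that
\begin{equation}\label{eq:step}
\curl\curl u=\grad\dv u-\tfrac12I_a(u\circ T_a)+\tfrac14(\Cas_\g-\Cas_\hh)u .
\end{equation}
Differentiating the condition that defines $\UU$ gives $\rho(I_a)u=u\circ T_a-I_au$. The three operations in this identity commute with each other. We may therefore apply it twice and sum over $a$. Since $T_aT_a=-4$, the result is
\[
-cu=-4u-2I_a(u\circ T_a)-\Cas_\hh u .
\]
Substituting for $I_a(u\circ T_a)$ in \eqref{eq:step} gives \eqref{eq:curlcurl}.
\end{proof}

\begin{proposition}\label{prop:def}
Suppose that $\rho(\Cas_\hh)$ is a scalar $c$. Then, as representations of $G$,
\[
\Def(E)\otimes_\RR\CC\cong\bigoplus_V V\otimes\Hom_H(V\otimes\mm^+,E_\CC),
\]
where $V$ runs over the irreducible complex representations of $G$ on which $\Cas_\g$ acts as $c$.
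\end{proposition}

\begin{proof}
Let $\VV=\{u\in\UU\mid\Cas_\g u=cu\}$. We claim that
\[
\VV=\{u\in\UU\mid\curl\curl u=u,\ \dv u=0\}.
\]
The inclusion $\supset$ is immediate from \eqref{eq:curlcurl}. Conversely, let $u\in\VV$ and put $f=\dv u$, so that $\curl\curl u=u+\grad f$. Take the divergence and use \eqref{eq:divcurl} twice. This gives $f=f+\dv\grad f$, so integration by parts yields $\grad f=0$. Then $\|f\|^2=-\langle u,\grad f\rangle=0$, and the claim follows.

By the claim and \eqref{eq:divcurl}, $\curl$ is an antilinear involution of $\VV$. It commutes with left translations, and by \eqref{eq:beltrami} its fixed set is $\Def(E)$. Hence $\VV\cong\Def(E)\otimes_\RR\CC$.

Finally, by the Peter--Weyl theorem and Frobenius reciprocity (see \cite[\S5.1]{MS10}), the $L^2$-completion of $\UU$ is the Hilbert sum of the spaces $V\otimes\Hom_H(V\otimes\mm^+,E_\CC)$ over all irreducible $V$. Here $v\otimes\phi$ corresponds to $u(g)(X)=\phi(g^{-1}v\otimes X)$. On this function $\Cas_\g$ acts by the same scalar as on $V$.
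\end{proof}

\section{The deformation spaces}
\label{sec:spaces}

In view of Lemma~\ref{lem:casimir}, only representations on which $\Cas_\g$ is at most $12$ can contribute to $\Def(\su(3))$. On the irreducible representation with highest weight $\lambda$, the Casimir acts as $|\lambda+\delta|^2-|\delta|^2$, where $\delta$ is the half-sum of the positive roots \cite[\S22.3]{Hum72}. The table gives this quantity in terms of the coefficients $p,q,r$ of the fundamental weights, scaled to equal $12$ on $\g$. Each polynomial is strictly increasing in each variable, so the last two columns can be read off at once.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c}
$G$ & $\Cas_\g$ & values in $(0,12)$ & weights with value $12$\\ \hline
$G_2$ & $p^2+3pq+3q^2+5p+9q$ & $6$ & $(0,1)$\\
$\SU(2)^3$ & $\frac32\bigl(p(p+2)+q(q+2)+r(r+2)\bigr)$ & $\frac92,\ 9$ & $(2,0,0),\ (0,2,0),\ (0,0,2)$\\
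$\Sp(2)$ & $2p^2+2pq+q^2+6p+4q$ & $5,\ 8$ & $(0,2)$\\
$\SU(3)$ & $\frac43(p^2+pq+q^2+3p+3q)$ & $\frac{16}3$ & $(1,1)$
\end{tabular}
\end{center}
Thus the value $12$ occurs exactly on the simple ideals of $\g_\CC$. For $\Sp(2)$ the value $8$ occurs only at the weight $(1,0)$, that is, on $\Lambda^2_0\CC^4$. This is the complexification of the five-dimensional real irreducible representation, which we call $W$.

\begin{theorem}[{Charbonneau--Harland \cite[Thm~3]{CH16}}]\label{thm:main}
As real representations of $G$, the deformation spaces of the canonical connection with structure groups $H$ and $\SU(3)$ are the following.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|cccc}
 & $G_2/\SU(3)$ & $\SU(2)^3/\SU(2)$ & $\Sp(2)/\Sp(1)\times\U(1)$ & $\SU(3)/\U(1)^2$\\ \hline
$\Def(\hh)$ & $0$ & $0$ & $W$ & $0$\\
$\Def(\su(3))$ & $0$ & $\g$ & $W\oplus2\g$ & $6\g$
\end{tabular}
\end{center}
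In every case $\Def(\su(3))\cong\Def(\hh)\oplus\bigl(\g\otimes\End_H(\nn)\bigr)$, where $G$ acts trivially on $\End_H(\nn)$.
\end{theorem}

\begin{proof}
A real representation is determined by its complexification. So it suffices to apply Proposition~\ref{prop:def} to the summands $\zz$, $\hh'$ and $\nn$ of $\su(3)$, with the values of $c$ given by Lemma~\ref{lem:casimir}.

\medskip\noindent\textbf{The summand $\zz$.}
Here $c=0$, so $V$ is trivial. We have $\Hom_H(\mm^+,\zz_\CC)=0$, because $\Cas_\hh$ acts as $4$ on $\mm^+$. Hence $\Def(\zz)=0$.

\medskip\noindent\textbf{The summand $\hh'$.}
The table shows that $9$ is not a Casimir value of $G_2$, and that $4$ is not a Casimir value of $\SU(2)^3$. This leaves $\Sp(2)$, with $V=W_\CC$. Let $U$ and $L$ be the standard representations of $\Sp(1)$ and $\U(1)$, so that $\CC^4=U\oplus L\oplus L^{-1}$. We write $UL^k$ for $U\otimes L^k$. From $W_\CC=\Lambda^2_0\CC^4$ and $\g_\CC=\Sym^2\CC^4$ we read off
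\begin{equation}\label{eq:sp2}
W_\CC=\CC\oplus UL\oplus UL^{-1},\qquad \mm^+=UL\oplus L^{-2},\qquad \hh'_\CC=\Sym^2U .
\end{equation}
The $\U(1)$-invariant part of $W_\CC\otimes\mm^+$ is $U\otimes U$, which contains $\Sym^2U$ once. Hence $\Def(\hh')\cong W$. This establishes the first row of the theorem.

\medskip\noindent\textbf{The summand $\nn$.}
Here $c=12$, so $V$ runs over the simple ideals of $\g_\CC$. For each of them,
\[
\Hom_H(V\otimes\mm^+,\nn_\CC)\cong\Hom_H(\mm^-\otimes\mm^+,\nn_\CC)\cong\End_H(\nn_\CC).
\]
For $G=\SU(2)^3$, the first isomorphism holds because $V$ and $\mm^-$ are both the adjoint representation of $H$. For simple $G$ we have $V=\hh_\CC\oplus\mm^+\oplus\mm^-$. The element $s\in H$ acts trivially on $\nn_\CC\subset\End(\mm^+)$, and it acts on the three summands of $V\otimes\mm^+$ by $\zeta$, $\zeta^2$ and $1$. So only $\mm^-\otimes\mm^+$ contributes. The second isomorphism follows from \eqref{eq:end}, since $\Cas_\hh$ is $12$ on $\nn_\CC$ and less than $12$ on $\CC\oplus\hh_\CC$. Summing over the simple ideals, we find that
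\[
\Def(\nn)\cong\g\otimes\End_H(\nn).
\]

It remains to read off $\nn_\CC$ from \eqref{eq:end}. For $H=\SU(3)$ it is zero. For $H=\SU(2)$ we have $\mm^+\cong\Sym^2\CC^2$, so $\nn_\CC\cong\Sym^4\CC^2$. For $H=\Sp(1)\times\U(1)$ it is $UL^3\oplus UL^{-3}$, by \eqref{eq:sp2}. For $H=\U(1)^2$, which maps onto a maximal torus of $\SU(3)$, it is the sum of the six root spaces. In each case the irreducible summands are pairwise inequivalent, so $\End_H(\nn)$ has dimension $0$, $1$, $2$ and $6$ respectively. This gives the second row.
\end{proof}

The factor $\End_H(\nn)$ agrees with an observation in \cite[Prop.~9]{CH16}. There, once the theorem has been proved, the copies of $\g$ are explained by contracting Killing fields with parallel sections of $\su(3)\otimes\su(3)$. In the proof above, the space of such invariants comes out of the calculation directly.

\appendix

\section{Instantons on arbitrary nearly K\"ahler six-manifolds}

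This appendix is independent of the preceding sections. It reproves Theorems~1 and~2 of \cite{CH16} without the Schr\"odinger--Lichnerowicz formula with torsion.

Let $M$ be a compact connected nearly K\"ahler six-manifold, with unit real Killing spinor $\psi$ normalised by $\nabla_X\psi=\frac12X\cdot\psi$. We use the standard facts that $\mathrm{Ric}=5g$ and that $\dd\omega$ has type $(3,0)+(0,3)$, where $\omega$ is the fundamental two-form \cite{BFGK91,MS10}. Let $A$ be an instanton on a principal bundle $\PPP$ with compact structure group $K$. Its deformations are the $\Ad_\PPP$-valued one-forms satisfying \eqref{eq:def}. The first result follows from a standard argument in Hodge theory.

\begin{theorem}[{\cite[Thm~1]{CH16}}]
If $K$ is abelian, then $A$ has no non-zero deformations.
\end{theorem}

\begin{proof}
The adjoint bundle and its connection are trivial, so we may take a deformation $\alpha$ to be an ordinary coclosed one-form. As $\dd\alpha$ is primitive of type $(1,1)$, we have $*\dd\alpha=-\omega\wedge\dd\alpha$. Therefore $\dd{*}\dd\alpha=-\dd\omega\wedge\dd\alpha$, which vanishes for reasons of type. Thus $\alpha$ is harmonic, and it is zero by Bochner's theorem because $\mathrm{Ric}>0$.
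\end{proof}

Identify the endomorphisms of the real spinor bundle $S$ with differential forms, and let $P$ be the degree-three part of $8\psi\otimes\psi^T$. Let $D^0$ be the Levi-Civita Dirac operator on $S\otimes\Ad_\PPP$, twisted by $A$. The operator denoted $D^{1/3,A}$ in \cite{CH16} is $D=D^0+\frac14P$. It is elliptic and formally self-adjoint, and it anticommutes with the volume form $\Vol$.

\begin{theorem}[{\cite[Thm~2]{CH16}}]
Suppose that $K$ is semisimple and is the holonomy group of $A$. Then $\alpha\mapsto\alpha\cdot\psi$ is an isomorphism from the space of deformations of $A$ onto $\ker(D-2)$.
\end{theorem}

\begin{proof}
A form acts symmetrically on $S$ in degrees $0,3,4$, and skew-symmetrically in the other degrees. This gives an orthogonal splitting $S=\RR\psi\oplus(T^*M\cdot\psi)\oplus\RR\Vol\cdot\psi$. It also shows that $P$ is the odd part of $8\psi\otimes\psi^T$. Conjugation by $\Vol$ changes the sign of odd forms, so
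\[
P=4\,\psi\otimes\psi^T-4\,(\Vol\cdot\psi)\otimes(\Vol\cdot\psi)^T .
\]
Hence $P\cdot\psi=4\psi$, and $P$ annihilates $T^*M\cdot\psi$.

Let $f$ be a section of $\Ad_\PPP$ and $\alpha$ an $\Ad_\PPP$-valued one-form. In an orthonormal frame we have $e_b\cdot e_b=-6$ and $e_b\cdot\alpha\cdot e_b=4\alpha$. The Killing spinor equation therefore gives
\[
(D+2)(f\psi)=\dd^Af\cdot\psi,\qquad
(D-2)(\alpha\cdot\psi)=\bigl(\dd^A\alpha+(\dd^A)^*\alpha\bigr)\cdot\psi .
\]
(The second formula is the calculation behind \cite[Prop.~2]{CH16}.) Since $\dd^A\alpha\cdot\psi$ is orthogonal to $\psi$, the form $\alpha$ is a deformation exactly when $\alpha\cdot\psi\in\ker(D-2)$.

The curvature of $A$ annihilates $\psi$, so composing the two formulae gives
\[
(D^2-4)(f\psi)=\bigl((\dd^A)^*\dd^Af\bigr)\psi .
\]
The same holds with $\Vol\cdot\psi$ in place of $\psi$, because $D^2$ commutes with $\Vol$. Now let $\eta=(f+\alpha+h\Vol)\cdot\psi$ lie in $\ker(D-2)$. Pairing $(D^2-4)\eta=0$ with $f\psi$ and with $h\Vol\cdot\psi$ gives $\|\dd^Af\|^2=\|\dd^Ah\|^2=0$. The holonomy group fixes no non-zero element of the Lie algebra of $K$. Hence $f=h=0$ and $\eta=\alpha\cdot\psi$.
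\end{proof}

\end{document}
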